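# A short proof of convergence for quasi non-conforming Rothe–Galerkin schemes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Berselli, Kaltenbach and Růžička proved that implicit Euler–Galerkin approximations of a pseudo-monotone evolution equation converge weakly, along a subsequence, to a weak solution. The discrete spaces need not lie in the energy space, and no embedding is assumed compact. We give a short proof of this theorem. A Lagrange multiplier turns pseudo-monotonicity into an inequality that can be integrated in time, and the rest of the proof uses only the summed form of the scheme. The argument also gives strong convergence in the pivot space, uniformly in time.

## 1. Known results and what is new

We consider

$$u'(t)+A(t)u(t)=f(t),\qquad u(0)=u_0, \tag{1}$$

where each $A(t)$ is pseudo-monotone. Bartels and Růžička [BR] proved convergence of a fully discrete scheme for time-independent $A$ and nested conforming spaces. The main theorem of Berselli, Kaltenbach and Růžička [BKR, §6] covers time-dependent operators, a weaker growth condition, and quasi non-conforming spaces such as discretely divergence-free finite elements. Kaltenbach and Růžička [KR2] later extended it to discontinuous Galerkin spaces, which we do not treat here.

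The proofs in [BR] and [BKR] have two long parts. We replace both.

**Integrating pseudo-monotonicity in time.** The established argument goes back to Hirano [H] and Shioji [Sh]. Versions appear in [Ro, BäR, KR1, BKR, KR2, RSZ]. It starts from the observation that

$$g_n(t)=\langle A(t)u_n(t),u_n(t)-u(t)\rangle$$

has nonnegative lower limit. It then treats the negative parts of $g_n$, proves $g_n\to0$ in $L^1$, and extracts a subsequence converging almost everywhere. Finally it repeats the pointwise compactness argument along that subsequence and applies Fatou's lemma again.

We keep the initial observation and replace the rest by the pointwise inequality

$$\langle Au,u-w\rangle\le \sup_{L\in\mathbb N}\ \liminf_{n\to\infty}\big(\langle Au_n,u_n-w\rangle+Lg_n\big).$$

It holds for the whole sequence and requires no convergence of $g_n$, so it can be integrated directly (Section 3).

**Passing to the limit in the scheme.** Both papers introduce a second, piecewise affine interpolant. They estimate its time derivative in the duals of the discrete spaces, find its pointwise limit, and transfer that limit to the piecewise constant interpolant. In addition, [BKR, §5] develops a calculus of time-averaged operators. We need none of this. One passage to the limit in the summed scheme gives the time derivative, the initial value and the weak limit at every time (Section 4, Step 2).

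The contribution is this proof. As by-products, it allows arbitrary time grids, drops two side conditions of [BKR], and yields strong convergence uniformly in time.

The surrounding energy method is classical. The use of pointwise weak convergence in place of Aubin–Lions compactness comes from Landes and Mustonen [LM], as adapted in [BR, KR1]. The multiplier is a form of Minty's trick [M]. Adding a *small* multiple of an auxiliary sequence before applying Fatou's lemma is a known way to select bounded subsequences; see, for example, [E, §5.2]. Here a *large* multiple enforces a sign constraint. I have not found this use of it in the literature on (1).

## 2. The theorem

Let $I=(0,T)$ with $T<\infty$, and let $1<p\le q<\infty$. Integrals without limits are over $I$.

**Spaces.** Let $(X,\|\cdot\|)$ be a real reflexive Banach space, continuously and densely embedded in a Hilbert space $Y$ with inner product $(\cdot,\cdot)$ and norm $|\cdot|$. Let $V$ be a closed subspace of $X$, and let $H$ be its closure in $Y$. We identify $Y\subset X^*$ and $H\subset V^*$ as usual. Let $V_n$ be closed subspaces of $X$ with the following properties.

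- **(V1)** Every $v$ in a dense subset of $V$ is the limit in $X$ of a sequence $v_n\in V_n$.
- **(V2)** If $m_n\to\infty$, $w_n\in L^p(I;V_{m_n})$ and $w_n\rightharpoonup w$ in $L^p(I;X)$, then $w\in L^p(I;V)$.

Since the functions $\operatorname{dist}(\cdot,V_n)$ are $1$-Lipschitz, (V1) holds for every $v\in V$.

**Operators.** Let $A(t):X\to X^*$ be such that $t\mapsto A(t)x$ is Bochner measurable for each $x\in X$. Assume that there are constants $c_0>0$ and $c_1,c_2,\lambda,\gamma\ge0$ such that the following hold for almost every $t$.

- **(A1)** $A(t)$ is pseudo-monotone. That is, if $x_n\rightharpoonup x$ in $X$ and $\limsup\langle A(t)x_n,x_n-x\rangle\le0$, then $\langle A(t)x,x-y\rangle\le\liminf\langle A(t)x_n,x_n-y\rangle$ for all $y\in X$.
- **(A2)** $\langle A(t)x,x\rangle\ge c_0\|x\|^p-c_1|x|^2-c_2$ for all $x\in X$.
- **(A3)** $|\langle A(t)x,y\rangle|\le\lambda\|x\|^p+\gamma(1+|x|^q+|y|^q+\|y\|^p)$ for all $x,y\in X$.

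**Scheme.** Let $f\in L^{p'}(I;X^*)$ and $u_0\in H$, and let $u_n^0\in V_n$ converge to $u_0$ in $Y$. For each $n$ take a grid $0=t_0<\dots<t_K=T$ with largest step $\tau_n$, where $\tau_n\to0$ and $4c_1\tau_n\le1$. Put $I_k=(t_{k-1},t_k]$. The iterates $u_n^k\in V_n$ solve

$$(u_n^k-u_n^{k-1},v)+\int_{I_k}\langle A(t)u_n^k-f(t),v\rangle\,dt=0\qquad\text{for all }v\in V_n. \tag{2}$$

Set $u_n(t)=u_n^k$ on $I_k$ and $u_n(0)=u_n^0$.

**Weak solutions.** Equip

$$\mathcal X=L^p(I;X)\cap L^q(I;Y),\qquad \mathcal V=L^p(I;V)\cap L^q(I;H)$$

with the sum norms. They are closed subspaces of products of reflexive Bochner spaces. Hence they are reflexive, and

$$\mathcal X^*=L^{p'}(I;X^*)+L^{q'}(I;Y),\qquad \mathcal V^*=L^{p'}(I;V^*)+L^{q'}(I;H).$$

Let $\mathcal W$ consist of those $u\in\mathcal V$ for which there is $u'\in\mathcal V^*$ with $\frac{d}{dt}(u,v)=\langle u',v\rangle$ in distributions, for every $v\in V$. By the classical chain rule [GGZ, Kap. IV, Satz 1.17], each $u\in\mathcal W$ has a representative in $C([0,T];H)$, and

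$$|u(t)|^2=|u(0)|^2+2\int_0^t\langle u',u\rangle\qquad(0\le t\le T). \tag{3}$$

The appendix recalls the proof. A *weak solution* of (1) is a function $u\in\mathcal W$ with $u(0)=u_0$ and

$$\int\langle u',\phi\rangle+\int\langle Au,\phi\rangle=\int\langle f,\phi\rangle\qquad\text{for all }\phi\in\mathcal V.$$

> **Theorem.**
>
> **(a)** For any choice of solutions of (2), the sequence $(u_n)$ is bounded in $L^p(I;X)\cap L^\infty(I;Y)$. A subsequence converges weakly in $L^p(I;X)$ and weakly-$*$ in $L^\infty(I;Y)$ to a weak solution $u\in\mathcal W\cap L^\infty(I;H)$ of (1).
>
> **(b)** The scheme (2) has a solution for every $n$.
>
> **(c)** The subsequence in (a) can be chosen so that $\sup_{0\le t\le T}|u_n(t)-u(t)|\to0$.

Part (a) contains the main theorem of [BKR]. On a uniform grid, (2) is their scheme multiplied by the step size, and $\mathcal W$ is their space $\mathcal W_e^{1,p,q}(I,V,H)$. Their arbitrary diagonal sequences are covered because $(V_{m_n})$ satisfies (V1) and (V2) whenever $m_n\to\infty$. We do not need their conditions $\lambda<c_0$ and $|u_n^0|\le|u_0|$.

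Part (b) is their solvability result. Part (c) is not in [BKR].

## 3. Integrating pseudo-monotonicity

Put $B(t)x=A(t)x-f(t)$, which is again pseudo-monotone, and let $c=c_0/4$. There are a constant $C$ and a nonnegative $a\in L^1(I)$ such that, for almost every $t$ and all $x,y\in X$,

$$\langle B(t)x,x\rangle\ge 2c\|x\|^p-c_1|x|^2-a(t), \tag{4}$$

$$|\langle B(t)x,y\rangle|\le c\|x\|^p+C\big(|x|^q+|y|^q+\|y\|^p\big)+a(t). \tag{5}$$

Indeed, Young's inequality handles $f$. For (5), apply (A3) to $\langle A(t)x,y\rangle=\varepsilon\langle A(t)x,y/\varepsilon\rangle$, with $\varepsilon>0$ fixed so that $\varepsilon\lambda\le c$.

We check that $t\mapsto\langle B(t)v(t),w(t)\rangle$ is measurable for $v,w\in\mathcal X$. If $x_j\to x$ in $X$, then $B(t)x_j$ is bounded by (5), so $\langle B(t)x_j,x_j-x\rangle\to0$. Pseudo-monotonicity with $y=x\pm z$ then gives $\langle B(t)x_j,z\rangle\to\langle B(t)x,z\rangle$ for every $z$. Measurability follows by approximating $v$ almost everywhere by simple functions. By (5), $B$ therefore maps bounded subsets of $\mathcal X$ to bounded subsets of $\mathcal X^*$.

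> **Lemma.** Let $u_n,u\in\mathcal X$ be any functions with $|u_n(t)|\le M$ almost everywhere. Assume that for almost every $t$,
>
> $$\text{every subsequence of }(u_n(t))\text{ that is bounded in }X\text{ converges weakly in }X\text{ to }u(t). \tag{6}$$
>
> If $\limsup\int\langle Bu_n,u_n-u\rangle\le0$, then
>
> $$\int\langle Bu,u-w\rangle\le\liminf_{n\to\infty}\int\langle Bu_n,u_n-w\rangle\qquad\text{for all }w\in\mathcal X.$$

*Proof.* Consider the integrable functions

$$g_n=\langle Bu_n,u_n-u\rangle,\qquad h_n=\langle Bu_n,u_n-w\rangle,\qquad h=\langle Bu,u-w\rangle.$$

By (4) and (5), there is a nonnegative $\mu\in L^1(I)$, independent of $n$, with

$$\min\{g_n,h_n\}\ge c\|u_n\|^p-\mu. \tag{7}$$

Fix $t$ outside a null set and omit it from the notation. Along any subsequence with $\limsup g_n\le0$, the vectors $u_n$ are bounded in $X$ by (7), so they converge weakly to $u$ by (6). Pseudo-monotonicity then gives $\liminf g_n\ge0$ and $\liminf h_n\ge h$ along that subsequence. This has two consequences for the whole sequence:

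- **(i)** $\liminf g_n\ge0$.
- **(ii)** For each $r<h$ there is $\delta>0$ such that every large $n$ satisfies $h_n\ge r$ or $g_n\ge\delta$.

Indeed, if (i) failed, some subsequence would have $\limsup g_n<0$. If (ii) failed, there would be $n_1<n_2<\cdots$ with $h_{n_j}<r$ and $g_{n_j}<1/j$. Both are impossible.

For $L\in\mathbb N$ put

$$\varphi_L=\liminf_{n\to\infty}\,(h_n+Lg_n).$$

By (i) and (7), $-\mu\le\varphi_L\le\varphi_{L+1}$. Using (ii) as well, we get $\varphi_L\ge\min\{r,\,L\delta-\mu\}$. Letting $L\to\infty$ and then $r\uparrow h$ gives

$$h\le\sup_L\varphi_L.$$

Now integrate in $t$. Monotone convergence, Fatou's lemma and the hypothesis $\limsup\int g_n\le0$ give, in this order,

$$\int h\ \le\ \sup_L\int\varphi_L\ \le\ \sup_L\,\liminf_{n\to\infty}\Big(\int h_n+L\int g_n\Big)\ \le\ \liminf_{n\to\infty}\int h_n.\qquad\blacksquare$$

## 4. Proof of convergence: part (a)

Let $\lceil t\rceil_n$ be the smallest point of the $n$-th grid that is at least $t$. Sum (2) over $k$, first with a fixed $v\in V_n$ and then with $v=u_n^k$. Since $2(x-y,x)\ge|x|^2-|y|^2$, we obtain for all $t\in[0,T]$

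$$(u_n(t),v)=(u_n^0,v)-\int_0^{\lceil t\rceil_n}\langle Bu_n,v\rangle\qquad(v\in V_n), \tag{8}$$

$$|u_n(t)|^2\le|u_n^0|^2-2\int_0^{\lceil t\rceil_n}\langle Bu_n,u_n\rangle. \tag{9}$$

**Step 1: bounds.** The function $u_n$ is constant on $[t,\lceil t\rceil_n]$. Hence (9) and (4) give

$$|u_n(t)|^2+4c\int_0^t\|u_n\|^p\le|u_n^0|^2+2\int a+2c_1\int_0^t|u_n|^2+2c_1\tau_n|u_n(t)|^2.$$

The last term can be absorbed because $2c_1\tau_n\le\frac12$. Gronwall's lemma gives $|u_n(t)|\le M$ for all $n$ and $t$. Taking $t=T$ then bounds $u_n$ in $L^p(I;X)$.

Thus $(u_n)$ is bounded in $\mathcal X$ and $(Bu_n)$ is bounded in $\mathcal X^*$. Pass to a subsequence with

$$u_n\rightharpoonup u\ \text{ in }\mathcal X,\qquad Bu_n\rightharpoonup\chi\ \text{ in }\mathcal X^*.$$

The closed convex condition $|u_n|\le M$ passes to $u$. Since $L^{q'}(I;Y)$ is dense in $L^1(I;Y)$, the convergence of $u_n$ is also weak-$*$ in $L^\infty(I;Y)$. By (V2), $u\in L^p(I;V)\cap L^\infty(I;H)$.

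**Step 2: the limit of (8).** Let $v\in V$ and $t\in[0,T]$, and choose $v_n\in V_n$ with $v_n\to v$ in $X$. Then $\mathbf 1_{(0,\lceil t\rceil_n)}v_n\to\mathbf 1_{(0,t)}v$ strongly in $\mathcal X$, and $|(u_n(t),v-v_n)|\le M|v-v_n|\to0$. So (8), tested with $v_n$, gives

$$\lim_{n\to\infty}(u_n(t),v)=(u_0,v)-\int_0^t\langle\chi,v\rangle. \tag{10}$$

The functions $(u_n(\cdot),v)$ are uniformly bounded and converge weakly in $L^p(I)$ to $(u(\cdot),v)$. By dominated convergence, the right side of (10) therefore equals $(u(t),v)$ for almost every $t$. This says that $u\in\mathcal W$ and $u'=-\chi|_{\mathcal V}$.

Take the continuous representative of $u$. The equality then holds for every $t$, since both sides are continuous. As $V$ is dense in $H$ and $|u_n(t)|\le M$, we conclude that

$$u(0)=u_0,\qquad (u_n(t),v)\to(u(t),v)\quad\text{for all }t\in[0,T],\ v\in H. \tag{11}$$

Condition (6) follows. Suppose that a subsequence of $(u_n(t))$ converges weakly in $X$ to some $x$. Then $x\in V$, by (V2) applied to constant functions. By (11), the element $x-u(t)$ of $H$ is orthogonal to $H$, so $x=u(t)$. Since $X$ is reflexive, this proves (6).

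**Step 3: the limit of (9).** Taking $t=T$ and $v=u(T)$ in (11) shows that $\liminf|u_n(T)|\ge|u(T)|$. By (9) and (3),

$$\limsup_{n\to\infty}\int\langle Bu_n,u_n\rangle\le\tfrac12|u_0|^2-\tfrac12|u(T)|^2=\int\langle\chi,u\rangle.$$

Hence $\limsup\int\langle Bu_n,u_n-u\rangle\le0$, and the Lemma applies. For every $w\in\mathcal X$,

$$\int\langle Bu,u-w\rangle\le\liminf_{n\to\infty}\int\langle Bu_n,u_n-w\rangle\le\int\langle\chi,u-w\rangle.$$

Since $u-w$ ranges over all of $\mathcal X$, we have $Bu=\chi$. Thus $u'+Au=f$ in $\mathcal V^*$, and $u$ is a weak solution. $\blacksquare$

This completes the proof of the main theorem of [BKR].

## 5. Solvability and uniform convergence

**Proof of (b).** We use Brézis's theorem [B], in the form given in [Z, Cor. 32.26]: a pseudo-monotone operator $S$ from a real reflexive Banach space to its dual is surjective if it is bounded on bounded sets and $\langle Sx,x\rangle/\|x\|\to\infty$ as $\|x\|\to\infty$.

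Define $S:V_n\to V_n^*$ by

$$\langle Sx,y\rangle=(x,y)+\int_{I_k}\langle B(t)x,y\rangle\,dt.$$

Then (2) reads $Su_n^k=(u_n^{k-1},\cdot)$. The operator $S$ is bounded on bounded sets by (5). It is coercive by (4), because $c_1\tau_n\le1$.

To check pseudo-monotonicity, let $x_j\rightharpoonup x$ in $V_n$ with $\limsup\langle Sx_j,x_j-x\rangle\le0$. Weak lower semicontinuity of the norm gives

$$(x,x-y)\le\liminf_{j\to\infty}\,(x_j,x_j-y)\qquad(y\in V_n).$$

The case $y=x$ shows that $\limsup\int_{I_k}\langle Bx_j,x_j-x\rangle\le0$. Apply the Lemma to $\mathbf 1_{I_k}x_j$, $\mathbf 1_{I_k}x$ and $w=\mathbf 1_{I_k}y$, and add the displayed inequality. This gives $\langle Sx,x-y\rangle\le\liminf\langle Sx_j,x_j-y\rangle$. So $S$ is surjective, and (2) can be solved step by step. $\blacksquare$

**Proof of (c).** We evaluate the energy inequality at moving times, as Droniou and Eymard [DE] do for degenerate parabolic equations. Use the subsequence from Section 4. Since $u$ is continuous and $[0,T]$ is compact, it suffices to show that $u_n(s_n)\to u(t)$ in $Y$ whenever $s_n\to t$, along any further subsequence.

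As $\lceil s_n\rceil_n\to t$, the derivation of (10) applies to $u_n(s_n)$. It gives $(u_n(s_n),v)\to(u(t),v)$ for $v\in V$, and hence for $v\in H$. With $g_n$ as in the Lemma,

$$\int_0^{\lceil s_n\rceil_n}\langle Bu_n,u_n\rangle=\int_0^{\lceil s_n\rceil_n}g_n+\int\langle Bu_n,\mathbf 1_{(0,\lceil s_n\rceil_n)}u\rangle.$$

The first term on the right has nonnegative lower limit, by (7), (i) and Fatou's lemma. The second converges to $\int_0^t\langle\chi,u\rangle$. Therefore (9) and (3) give

$$\limsup_{n\to\infty}|u_n(s_n)|^2\le|u_0|^2-2\int_0^t\langle\chi,u\rangle=|u(t)|^2.$$

Expanding $|u_n(s_n)-u(t)|^2$ now shows that it tends to zero. $\blacksquare$

**Remark on the multiplier.** In the Lemma,

$$h_n+Lg_n=(L+1)\langle Bu_n,u_n-w_L\rangle,\qquad w_L=u+\frac{w-u}{L+1},$$

and $w_L$ is Minty's test function.

No fixed $L$ works in general. On $\ell^2$, the continuous operator $Bx=x+\frac12\|x\|e_1$ is pseudo-monotone, since $\langle Bx_n,x_n-x\rangle=\|x_n-x\|^2+o(1)$ whenever $x_n\rightharpoonup x$. Take $u_n=\rho e_n$ with $\rho>0$, $u=0$ and $w=2e_1$. Then $h=0$ and $\varphi_L=(L+1)\rho^2-\rho$, so $h\le\varphi_L$ only when $L+1\ge1/\rho$. The failure of the inequality without a multiplier was pointed out by Steck [St].

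## Appendix: the classical chain rule

We recall the standard proof of (3). A function $u\in\mathcal W$ has an absolutely continuous representative with values in $V^*$. Extend it by even reflection at $0$ and $T$, so that $u'$ is extended by odd reflection. Mollification in time gives $u_\varepsilon\in C^1([0,T];V)$ with $u_\varepsilon\to u$ in $\mathcal V$ and $u_\varepsilon'\to u'$ in $\mathcal V^*$.

For $z\in C^1([0,T];V)$ we have $|z(t)|^2=|z(s)|^2+2\int_s^t\langle z',z\rangle$. Choosing $s$ to minimize $|z(s)|$ gives

$$\max_t|z(t)|^2\le T^{-2/q}\|z\|_{\mathcal V}^2+2\|z'\|_{\mathcal V^*}\|z\|_{\mathcal V}.$$

With $z=u_\varepsilon-u_\eta$, this shows that $(u_\varepsilon)$ is Cauchy in $C([0,T];H)$. Its limit is the continuous representative of $u$. Passing to the limit in the identity for $z=u_\varepsilon$ and $s=0$ gives (3).
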